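\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{Self-propelled bubbles and drops in an ideal fluid}
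\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study a bubble, or a drop, surrounded by an unbounded ideal fluid, with surface
tension and without external forces. We prove that it can propel itself: the Euler
equations have smooth finite energy solutions with zero Kelvin impulse in which the
bubble travels along a straight line, at constant nonzero speed, for all times.
These solutions exist for the massless bubble, for all small density ratios, and for
a dense set of density ratios. We also obtain bubbles that travel in the direction
opposite to their impulse.

The solutions are chiral rotating waves, which bifurcate from the sphere at a double
eigenvalue. The proof rests on a variational formulation at fixed impulse and on the
computation of the drift, which is cubic in the amplitude. For the massless bubble it
uses the fact that the natural frequency of degree $13$ is exactly twice that of degree $8$.

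\tableofcontents

\section{Introduction and main results}

We study two incompressible, inviscid fluids in irrotational motion. The first one has
density $\delta\in[0,1)$ and fills a bounded region $\Omega_t^-\subset\R^3$. The second
one has density $\rho:=1-\delta$ and fills the exterior $\Omega_t^+$. On the interface
$\Sigma_t$ there is surface tension, whose coefficient we normalize to $1$.
The velocity potentials $\Phi^\pm$ satisfy
\begin{align}
&\Phi^\pm \text{ is harmonic in }\Omega_t^\pm,\qquad \Phi^+\to0\ \text{ as }|x|\to\infty,
\label{eq.1}\\
&\pa_N\Phi^+=\pa_N\Phi^-=V_t\quad\text{on }\Sigma_t,\label{eq.2}\\
&\rho\big(\pa_t\Phi^++\tfrac12|D\Phi^+|^2\big)-\delta\big(\pa_t\Phi^-+\tfrac12|D\Phi^-|^2\big)
=H-c(t)\quad\text{on }\Sigma_t.\label{eq.3}
\end{align}
Here $D$ is the gradient in $\R^3$, $N$ is the unit normal pointing into $\Omega_t^+$,
$V_t$ is the normal velocity of the interface, $H$ is the sum of its principal curvatures,
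and $c(t)$ is a function of time alone. For $\delta=0$ this is the classical model of a
massless bubble. The role of the linear momentum is played by the \emph{Kelvin impulse}
\[
P:=\int_{\Sigma_t}(\delta\Phi^--\rho\Phi^+)\,N\,dS,
\]
which is a conserved quantity, see \cite{Benjamin}.

A liquid drop in vacuum with zero momentum has a fixed barycenter. When an outer fluid is
present, $P=0$ does not imply this. Saffman \cite{Saffman} showed that a body whose
deformation is \emph{prescribed} can swim in an ideal fluid at zero impulse. Benjamin and
Ellis \cite{BE} showed, by a second order expansion, that a bubble drifts when two shape
modes of consecutive degrees oscillate with the same frequency, as they can do when they
are \emph{forced} by a sound field. We ask whether a bubble left to itself can do the same:
\emph{is there a solution of \eqref{eq.1}--\eqref{eq.3} with zero impulse that travels
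to infinity?} The mechanism of \cite{BE} does not provide one, because the natural
frequencies of consecutive degrees are different, and so the quadratic drift has zero
time average.

We look for \emph{screw solutions}, namely solutions of the form
\begin{equation}\label{screw}
\Omega_t^\pm=R(\om t)\Omega^\pm+Ut\,e_3,\qquad
\Phi^\pm(t,x)=\ph^\pm\big(R(-\om t)(x-Ut\,e_3)\big),
\end{equation}
where $\om,U\in\R$ and $R(\vartheta)$ is the rotation of angle $\vartheta$ about the
$x_3$ axis. We call a screw solution \emph{self-propelled} if $P=0$ and $U\ne0$.
Let $Y_8^5$ and $Y_{13}^{10}$ be the spherical harmonics of unit mean square that are
positive multiples of
\begin{equation}\label{explicit}
y_3(5y_3^2-1)(y_1+iy_2)^5,\qquad y_3(25y_3^2-3)(y_1+iy_2)^{10},\qquad y\in\S^2.
\end{equation}
We prove the following results.

\begin{theorem}[Self-propelled bubbles]\label{thm.bubble}
Let $\delta=0$. There exist $\e_0>0$, $c_0>0$, $\kappa_0\neq0$ and an analytic curve
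$\e\mapsto(r_\e,\om_\e,U_\e)\in C^{2,1/2}(\S^2)\times\R^2$, $|\e|<\e_0$, with
\[
r_\e=1+\e\,\mathrm{Im}\big(Y_8^5+c_0Y_{13}^{10}\big)+O(\e^2),\qquad
\om_\e=\tfrac15\sqrt{630}+O(\e^2),\qquad U_\e=\kappa_0\e^3+O(\e^5),
\]
with the following property. For $0<|\e|<\e_0$, the surface $\{r_\e(y)y:y\in\S^2\}$ is
smooth and strictly convex, and it is the initial interface of a self-propelled screw
solution of \eqref{eq.1}--\eqref{eq.3} with angular velocity $\om_\e$ and speed $U_\e$.
\end{theorem}

\begin{theorem}[Self-propelled drops]\label{thm.drop}
The set of the values $\delta\in[0,1)$ for which \eqref{eq.1}--\eqref{eq.3} has a
self-propelled screw solution, with smooth and strictly convex interface, contains an
interval $[0,\delta_0)$, $\delta_0>0$, and is dense in $[0,1]$.
\end{theorem}

\begin{corollary}\label{cor}
For $\delta=0$ there exist screw solutions with smooth and strictly convex interface whose
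impulse $P$ and velocity $Ue_3$ are nonzero and point in opposite directions.
\end{corollary}

In terms of the Cauchy problem, Theorem \ref{thm.bubble} says the following.

\medskip
\emph{Arbitrarily close to the spherical bubble at rest there are smooth initial data, with
finite energy and zero impulse, whose evolution is smooth for all times and leaves every
bounded region of space.}
\medskip

These bubbles behave like propellers. The rotation is indispensable, and so is the absence
of mirror symmetry: by \eqref{U.formula} and \eqref{sym} below, the speed at zero impulse
is the product of $\om$ with a function of the shape that changes sign under reflections.
Corollary \ref{cor} should be compared with the use of the Kelvin impulse to predict the
direction of motion of a bubble, see \cite{Blake}.

To our knowledge, these are the first exact self-propelled solutions of
\eqref{eq.1}--\eqref{eq.3}. They differ from the known results in these respects:
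\begin{itemize}
\item[-] in \cite{Saffman,MG,CM} the deformation is a datum or a control, whereas here it
is determined by the pressure condition \eqref{eq.3};
\item[-] in \cite{BE,FL,Doinikov} the drift is obtained from truncated expansions, whereas
here the full equations are solved, with no forcing;
\item[-] the helical solutions recently constructed by Gebhard, Niebel and Seis \cite{GNS}
bifurcate from steadily translating ones, which carry a nonzero impulse, whereas ours
bifurcate from the state of rest with $P=0$.
\end{itemize}
We do not prove that self-propulsion occurs for every $\delta\in[0,1)$, and we make no
claim about stability.

\bigskip
\emph{Sketch of the proof.}
In Section \ref{sec.var} we eliminate $U$ by fixing the impulse, and we obtain screw
solutions as critical points of a functional of the shape, whose Taylor expansion is
computed in Section \ref{sec.taylor}. In Section \ref{sec.lin} we select values of
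$(\om,\delta)$ for which the linearized operator, in a class of dihedral symmetry, has a
kernel spanned by two harmonics of orders $m$ and $2m$, the second one of odd degree.
In Section \ref{sec.LS} we solve the bifurcation equation for arbitrary small amplitudes
$\alpha,\beta$ of these two modes, by choosing $\om$ and $\delta$ as functions of
$(\alpha^2,\beta^2)$. In Section \ref{sec.quartic} we prove that, for the degrees $8,13$
and $m=5$, the function $\delta$ vanishes on a curve on which $\alpha$ and $\beta$ are
comparable. In Section \ref{sec.drift} we prove that $U$ is, at leading order, a nonzero
multiple of $\alpha^2\beta$.

\medskip
\emph{Difficulties in the proof.}
Each of the two modes generates a branch of rotating waves, but these have a mirror
symmetry and do not drift. They already account for the two critical orbits guaranteed by
topological arguments such as those of \cite{CN,BLL}. Hence mixed solutions have to be
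found in another way. For the massless bubble no parameter is left to tune the resonance,
and their existence depends on two inequalities between quartic coefficients. These
coefficients are finite sums of explicit rational numbers, all listed in Section
\ref{sec.quartic}. Finally, no symmetry argument shows that a chiral solution really moves,
so the cubic coefficient of the drift has to be computed.

\medskip
\emph{Related literature about bubbles and drops.}
The linear frequencies are classical, see \cite[\S275]{Lamb}. Formal theories of nonlinear
and resonant oscillations are in \cite{TB,NB}. Steadily translating bubbles and drops are
constructed in \cite{MNS}. For the drop in vacuum, which is the case $\delta=1$, rotating
waves are obtained in \cite{BJL} at simple eigenvalues and in \cite{BLL} at multiple ones.
Passive locomotion of submerged spring-mass systems is studied in \cite{KN}.

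\medskip
\emph{Related literature about the bifurcation technique.}
We use the variational and equivariant form of the Lyapunov--Schmidt reduction, which was
applied to traveling water waves in \cite{CN} and to rotating drops in \cite{BLL}.
The use of two physical parameters to handle a two-dimensional kernel is familiar
from water waves, see \cite{JT,EEW}.

\section{Notations and preliminaries}

\noindent\underline{Calculus on the sphere}.
For $y\in\S^2$ we write $z=y_3$, and we denote the longitude by $\theta$.
The operators $\nabla,\dv,\Delta$ are those of $\S^2$, and
$\la f\ra:=\frac1{4\pi}\int_{\S^2}f\,d\sigma$. Gradients of functionals are taken with
respect to the bilinear form $\la fg\ra$. Multilinear forms are extended to complex
functions by complex linearity.

\medskip\noindent\underline{Spherical harmonics}.
Let $\Pi_L$ be the projection onto the harmonics of degree $L$, and
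\[
X_L:=L(L+1),\qquad \Lambda:=\sum_L(L+1)\Pi_L,\qquad \Lambda_-:=\sum_LL\,\Pi_L .
\]
In the coordinates $x=e^\tau y$, the Laplace equation is
$\pa_\tau(e^\tau\ph_\tau)+e^\tau\Delta\ph=0$, and the exterior and interior harmonic
extensions of $\psi$ are $e^{-\tau\Lambda}\psi$ and $e^{\tau\Lambda_-}\psi$.
For $0\le k\le\ell$, the harmonic $Y_\ell^k$ of degree $\ell$ and order $k$ is the positive
multiple of $P_\ell^{(k)}(z)(y_1+iy_2)^k$ with $\la|Y_\ell^k|^2\ra=1$, where $P_\ell$ is
the Legendre polynomial. We set $Y_\ell^{-k}:=\overline{Y_\ell^k}$.

\medskip\noindent\underline{Products}.
If $Y_1,Y_2$ have degrees $\ell_1,\ell_2$, the Leibniz rule for $\Delta$ gives
\begin{equation}\label{prod}
\Pi_L(\nabla Y_1\cdot\nabla Y_2)=d_{12}(L)\,\Pi_L(Y_1Y_2),\qquad
d_{12}(L):=\tfrac12(X_{\ell_1}+X_{\ell_2}-X_L).
\end{equation}
For $Y=Y_\ell^k$ one has $zY=Y^++Y^-$, where $Y^\pm$ is a positive multiple of
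$Y_{\ell\pm1}^k$, except that $Y^-=0$ when $\ell=|k|$. By \eqref{prod},
\begin{equation}\label{z.rule}
\nabla z\cdot\nabla Y=-\ell Y^++(\ell+1)Y^-,\qquad
\dv(Y\nabla z)=-(\ell+2)Y^++(\ell-1)Y^-.
\end{equation}

\begin{lemma}\label{lem.I}
Let $m\geq1$, let $n$ be odd with $2m<n<2\ell$, and let $Y_a=Y_\ell^m$, $Y_b=Y_n^{2m}$.
Define $I:=\la zY_a^2\bar Y_b\ra$, $I_a^\pm:=\la Y_a^\pm Y_a\bar Y_b\ra$ and
$I_b^\pm:=\la Y_a^2\bar Y_b^\pm\ra$. Then $I>0$, $I_a^++I_a^-=I_b^++I_b^-=I$, and
\begin{align}
2(\ell+1)I_a^--2\ell I_a^+&=(n+2)I_b^+-(n-1)I_b^-,\label{I.1}\\
(n+1)\big[(2\ell+1)^2-(n+1)^2\big]I_b^+&=n\big[(2\ell+1)^2-n^2\big]I_b^-.\label{I.2}
\end{align}
\end{lemma}

\begin{proof}
The two expressions of $I$ follow from $zY=Y^++Y^-$. Identity \eqref{I.1} follows from
\eqref{z.rule} and $\la\bar Y_b\nabla z\cdot\nabla(Y_a^2)\ra=-\la Y_a^2\dv(\bar Y_b\nabla z)\ra$.

Let $z=\tanh\eta$, $Y_a=A(\eta)e^{im\theta}$, $Y_b=B(\eta)e^{2im\theta}$ and
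$s=1-z^2=dz/d\eta$. Then $A''=QA$ with $Q=m^2-X_\ell s$, and $B''=(4m^2-X_ns)B$.
The first equation gives $(A^2)'''=4Q(A^2)'+2Q'A^2$. We multiply this by $B$ and integrate
by parts over $\R$; all boundary terms vanish because $A,B$ decay exponentially.
Using the equation of $B$ and $s'=-2zs$, we get
\[
\int_{-1}^1A^2\big[(4X_\ell-X_n)B'-2(2X_\ell-X_n)zB\big]\,dz=0.
\]
Since $B'e^{2im\theta}=\nabla z\cdot\nabla Y_b$, by \eqref{z.rule} this is \eqref{I.2}.

Identity \eqref{I.2} holds for every odd $n$ between $2m$ and $2\ell$, and its coefficients
are positive. Hence the numbers $\la Y_a^2\bar Y_L^{2m}\ra$, with $L$ even and
$2m\le L\le2\ell$, all have the same sign. For $L=2m$ the integrand is nonnegative and not
identically zero. Thus $I_b^\pm>0$, and $I>0$.
\end{proof}

\section{Variational formulation at fixed impulse}\label{sec.var}

Let $Z:=\om\,e_3\times x+Ue_3$. For motions of the form \eqref{screw} one has
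$\pa_t\Phi^\pm=-Z\cdot D\ph^\pm$ at $t=0$. We look for solutions with $c(t)=2$. Then
\eqref{eq.1}--\eqref{eq.3} reduce to the Neumann problems $\pa_N\ph^\pm=Z\cdot N$ for
harmonic functions, together with the equation
\begin{equation}\label{bern}
H-2-\rho\big(\tfrac12|D\ph^+|^2-Z\cdot D\ph^+\big)
+\delta\big(\tfrac12|D\ph^-|^2-Z\cdot D\ph^-\big)=0\quad\text{on }\Sigma=\pa\Omega^-.
\end{equation}
We parametrize the interface as
\[
\Sigma=\{(1+3u(y))^{1/3}y:y\in\S^2\},
\]
with $u$ in a small ball $\mathcal B$ of $C^{2,1/2}(\S^2)$ centered at $0$.
The advantage of this choice is that a variation $\dot u$ has normal velocity $\dot N$ with
$\dot N\,dS=\dot u\,d\sigma$, and that $(e_3\times x)\cdot N\,dS=-u_\theta\,d\sigma$.

Write $\ph^+=\om\ph_{\rm r}^++U\ph_3$ and $\ph^-=\om\ph_{\rm r}^-+Ux_3$, where
$\ph^\pm_{\rm r}$ and $\ph_3$ have Neumann data $(e_3\times x)\cdot N$ and $N_3$.
Let $\mA(u)$ and $\mV(u)$ be the area of $\Sigma$ and the volume of $\Omega^-$, both
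divided by $4\pi$, and let
\[
\mE^\pm:=\frac1{4\pi}\int_{\Omega^\pm}|D\ph^\pm_{\rm r}|^2,\qquad
\mC:=-\frac1{4\pi}\int_{\Omega^+}D\ph^+_{\rm r}\cdot D\ph_3,\qquad
\mM:=\frac\rho{4\pi}\int_{\Omega^+}|D\ph_3|^2+\delta\mV .
\]
For $u=0$ one has $\ph_3=-\frac12e^{-2\tau}z$, whence $\mM(0)=(1+\delta)/6$.
There is no interior analogue of $\mC$, because
$\int_{\Omega^-}\pa_3\ph^-_{\rm r}=\int_\Sigma x_3(e_3\times x)\cdot N\,dS=0$.
By Green's formula, $P_3=4\pi(\mM U-\rho\om\mC)$. Thus the condition $P_3=4\pi p$ is
\begin{equation}\label{U.formula}
U=\frac{p+\rho\,\om\,\mC(u)}{\mM(u)}.
\end{equation}
We define
\begin{equation}\label{def.F}
\mF(u;\om,\delta,p):=\mA-2\mV-\frac{\om^2}2\big(\rho\mE^++\delta\mE^-\big)
+\frac{(p+\rho\om\mC)^2}{2\mM},
\end{equation}
and we denote by $\mG(u;\om,\delta,p)$ the left-hand side of \eqref{bern}, regarded as a
function on $\S^2$, with $U$ given by \eqref{U.formula}. These definitions also make sense
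for small negative $\delta$, which we allow in the intermediate steps.

\begin{lemma}\label{lem.var}
The functionals above, and the map $\mG$ with values in $C^{0,1/2}(\S^2)$, are analytic in
$u\in\mathcal B$ and in the parameters. The terms of $\mG$ other than $H$ are analytic with
values in $C^{1,1/2}(\S^2)$. Moreover $\mG=\nabla_u\mF$, and every zero of $\mG$ is smooth.
\end{lemma}

\begin{proof}
Fix a smooth function $\varsigma$, supported in $(\frac12,\frac32)$, with $\varsigma(1)=1$.
The map $ry\mapsto\{r+\varsigma(r)[(1+3u(y))^{1/3}-1]\}y$ is a $C^{2,1/2}$ diffeomorphism of
$\R^3$ sending $\S^2$ to $\Sigma$. The pull-backs of the Laplacian and of $\pa_N$ depend
analytically on $u$, and the Laplacian is unchanged outside the shell
$\frac12<r<\frac32$. By Schauder theory, for $u=0$ this pair of operators is an isomorphism
\[
\{\ph\in C^{2,1/2}(r\ge1):\ph\text{ harmonic in }r>2,\ \ph\to0\}\to
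\{g\in C^{0,1/2}(r\geq1):g=0\text{ in }r>2\}\times C^{1,1/2}(\S^2).
\]
In the ball one has the analogous isomorphism if $\ph$ has zero average and an unknown
constant is added to the Laplacian of $\ph$. For our data that constant is zero, because
$Z$ is divergence free. The inversion of operators is analytic, and $\mE^\pm,\mC,\mM$ can be
written as boundary integrals. This proves the statements about analyticity.

For fixed $(\om,U)$, the number $K^\pm:=\frac12\int_{\Omega^\pm}|D\ph^\pm|^2$ is the maximum of
\begin{equation}\label{max}
\ph\mapsto\mp\int_\Sigma\ph\,Z\cdot N\,dS-\frac12\int_{\Omega^\pm}|D\ph|^2 ,
\end{equation}
attained at $\ph^\pm$. Hence its shape derivative is that of \eqref{max} with $\ph$ frozen at
a $C^2$ extension of $\ph^\pm$, namely
$\pm\int_\Sigma(\frac12|D\ph^\pm|^2-Z\cdot D\ph^\pm)\dot N\,dS$. So the left-hand side of
\eqref{bern} is the gradient in $u$ of
\[
\mA-2\mV-\frac{\rho K^++\delta K^-}{4\pi}+pU
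=\mA-2\mV-\frac{\om^2}2(\rho\mE^++\delta\mE^-)+(p+\rho\om\mC)U-\frac12\mM U^2 .
\]
This expression is stationary in $U$ at \eqref{U.formula}, where it equals $\mF$.
Therefore $\mG=\nabla_u\mF$.

Finally, let $\mG=0$ and $u\in C^{k,1/2}$, $k\ge2$. Then $\ph^\pm$ are $C^{k,1/2}$ up to
the boundary, $H\in C^{k-1,1/2}$ by \eqref{bern}, and so $u\in C^{k+1,1/2}$.
\end{proof}

Let $O\in O(3)$ with $Oe_3=\pm e_3$. It transforms the fields $e_3$ and $e_3\times x$ into
$\pm e_3$ and $\pm(\det O)\,e_3\times x$. Therefore $\mA,\mV,\mE^\pm,\mM$ are invariant under
$u\mapsto u\circ O$, while
\begin{equation}\label{sym}
\mC(u\circ O)=(\det O)\,\mC(u).
\end{equation}
In particular $\mF$ is invariant, and $\mG$ is equivariant, if $\det O=1$ or if $p=0$.

\section{Taylor expansion at the sphere}\label{sec.taylor}

A subscript $j$ on a functional denotes the homogeneous part of degree $j$ of its Taylor
series at $u=0$. We only need these polynomials on finite sums of harmonics. For such a
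function $u$, let
\[
f:=u_\theta,\quad\chi:=\Lambda^{-1}f,\quad\chi_-:=\Lambda_-^{-1}f,\quad
g:=\dv(u\nabla\chi),\quad\xi:=-\tfrac32\Lambda^{-1}\dv(u\nabla z).
\]

\begin{lemma}\label{lem.taylor}
Up to terms of degree at least five,
\begin{equation}\label{area}
\mA-2\mV=\tfrac13+\big\la\tfrac12|\nabla u|^2-u^2\big\ra
+\big\la\tfrac43u^3-2u|\nabla u|^2\big\ra
+\big\la7u^2|\nabla u|^2-\tfrac18|\nabla u|^4-\tfrac73u^4\big\ra .
\end{equation}
The series of $\mE^\pm$ and $\mC$ start at degree two, and
\begin{align}
\mE_2^+&=\la f\chi\ra,\qquad\mE_3^+=\la u(|\nabla\chi|^2-f^2)\ra,\qquad
\mE_2^-=\la f\chi_-\ra,\qquad\mE_3^-=-\la u(|\nabla\chi_-|^2-f^2)\ra,\label{E23}\\
\mE_4^+&=\la u^2(2f^2-|\nabla\chi|^2-\nabla\chi\cdot\nabla f)\ra+\la g\Lambda^{-1}g\ra,
\label{E4}\\
\mC_2&=\la f\xi\ra,\qquad
\mC_3=\la u\nabla\chi\cdot\nabla\xi\ra-\tfrac32\la u^2\nabla\chi\cdot\nabla z\ra
-\la uf\Lambda\xi\ra.\label{C23}
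\end{align}
\end{lemma}

\begin{proof}
Replace $u$ by a small multiple of it, of size $\e$. The interface is $\{\tau=h\}$, where
$h=\frac13\log(1+3u)=u-\frac32u^2+O(\e^3)$. Formula \eqref{area} follows from
$\mA=\la e^{2h}(1+|\nabla h|^2)^{1/2}\ra$ and $\mV=\la\frac13+u\ra$.
If $\ph$ is harmonic in $\R^3\setminus\{0\}$, the Laplace equation gives
\begin{equation}\label{flux}
\pa_N\ph\,dS=e^h(\ph_\tau-\nabla h\cdot\nabla\ph)|_{\tau=h}\,d\sigma
=\Big(\ph_\tau|_{\tau=0}-\dv\int_0^he^\tau\nabla\ph\,d\tau\Big)d\sigma .
\end{equation}
By the proof of Lemma \ref{lem.var}, a harmonic function that satisfies the Neumann
condition up to $O(\e^j)$ differs from the exact solution by $O(\e^j)$.

By \eqref{max}, $\mE^+$ is the maximum of
$-2\la f\ph|_{\tau=h}\ra-\la\int_h^\infty e^\tau(\ph_\tau^2+|\nabla\ph|^2)d\tau\ra$,
and the maximizer has flux $f\,d\sigma$. By \eqref{flux}, the function
$\ph=e^{-\tau\Lambda}(-\chi+\Lambda^{-1}g)$ has this flux up to $O(\e^3)$, so it realizes the
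maximum up to $O(\e^6)$. Writing $\int_h^\infty=\int_0^\infty-\int_0^h$ and expanding at
$\tau=0$, we find
\[
\mE^+=\la f\chi\ra+\la h(|\nabla\chi|^2-f^2)\ra
+\tfrac12\la h^2(f^2+|\nabla\chi|^2-2\nabla\chi\cdot\nabla f)\ra
+\la g\Lambda^{-1}g\ra+O(\e^5).
\]
Substituting the expansion of $h$ gives the formulas for $\mE^+$. In the same way, the trial
function $e^{\tau\Lambda_-}\chi_-$ gives
$\mE^-=\la f\chi_-\ra+2\la hf^2\ra-\la h(f^2+|\nabla\chi_-|^2)\ra+O(\e^4)$.

Let $\Theta:=x_3-\ph_3$, so that $\pa_N\Theta=0$. Since $\la u_\theta F(u)z\ra=0$ for every
function $F$, Green's formula gives $\mC=\la f\,\Theta|_{\tau=h}\ra$. By \eqref{flux},
\[
\Theta=(e^\tau+\tfrac12e^{-2\tau})z+e^{-\tau\Lambda}(\xi+\xi')+O(\e^3),\qquad
\xi':=-\Lambda^{-1}\dv\big(u\nabla\xi-\tfrac32u^2\nabla z\big).
\]
The first summand does not contribute to $\mC$. Hence
$\mC=\la f(\xi+\xi'-u\Lambda\xi)\ra+O(\e^4)$, and an integration by parts gives \eqref{C23}.
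\end{proof}

Given harmonics $Y_j=Y_{\ell_j}^{k_j}$, we put
\[
\nu_j:=\om k_j,\qquad q_j:=\frac{\nu_j}{\ell_j+1},\qquad
\gamma_{12}(L):=\tfrac12\big[(q_1+q_2)X_L+(q_1-q_2)(X_{\ell_1}-X_{\ell_2})\big].
\]
Thus $\om\pa_\theta Y_j=i\nu_jY_j$, $\om\Lambda^{-1}\pa_\theta Y_j=iq_jY_j$, and, by \eqref{prod},
\begin{equation}\label{gamma}
\Pi_L\dv(q_2Y_1\nabla Y_2+q_1Y_2\nabla Y_1)=-\gamma_{12}(L)\,\Pi_L(Y_1Y_2).
\end{equation}
For $p=0$ the last term of \eqref{def.F} starts at degree four. So, if $k_1+k_2+k_3=0$,
Lemma \ref{lem.taylor} and \eqref{prod} give $\mF'''(0)[Y_1,Y_2,Y_3]=T\la Y_1Y_2Y_3\ra$, where
\begin{equation}\label{T}
T=8-2\sum_jX_{\ell_j}+\sum_{i<j}\nu_i\nu_j
\Big[\rho\Big(\frac{d_{ij}}{(\ell_i+1)(\ell_j+1)}-1\Big)
-\delta\Big(\frac{d_{ij}}{\ell_i\ell_j}-1\Big)\Big].
\end{equation}
Here $d_{ij}$ is evaluated at the degree of the remaining harmonic, and the terms with
$\nu_i\nu_j=0$ are omitted. We write $T_{12}(L)$ for the value of $T$ when $\ell_3=L$.
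For $\delta=0$, with $\nu_{12}:=\nu_1+\nu_2$, this is
\begin{equation}\label{T0}
T_{12}(L)=8-2(X_{\ell_1}+X_{\ell_2}+X_L)+q_1q_2d_{12}(L)-\nu_1\nu_2+\nu_{12}^2
-\frac{\nu_{12}\gamma_{12}(L)}{L+1}.
\end{equation}

\section{The linearized operator and the resonances}\label{sec.lin}

One has $\mG(0;\om,\delta,0)=0$. By Lemma \ref{lem.taylor}, the operator
$\mL:=\pa_u\mG(0;\om,\delta,0)$ multiplies $Y_L^k$ by $\lambda(L,\om k)$, where
$\lambda(L,0)=X_L-2$ and, for $L\ge2$,
\begin{equation}\label{lambda}
\lambda(L,\nu)=(X_L-2)\Big(1-\frac{\nu^2}{\varpi_L^2}\Big),\qquad
\varpi_L^2:=\frac{(L-1)L(L+1)(L+2)}{L+\delta}.
\end{equation}
The natural frequencies $\varpi_L>0$ are strictly increasing in $L$.
We say that $(\ell,n,m,\delta_*)$ is a \emph{resonance} if $\delta_*\in[0,1)$, $m\ge2$,
$n$ is odd, $2m<n<2\ell$ and, for $\delta=\delta_*$,
\begin{equation}\label{res}
\varpi_n=2\varpi_\ell,\qquad\varpi_L\ne j\varpi_\ell\quad\text{for all }j\ge3,\ L\ge jm.
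\end{equation}

\begin{lemma}\label{lem.res}
$(i)$ $(8,13,5,0)$ is a resonance.

$(ii)$ Let $\mu:=2^{2/3}$. For every interval $[\delta_1,\delta_2]\subset(0,1)$ with
$\delta_1<\delta_2$ there are resonances with $\delta_*\in[\delta_1,\delta_2]$,
$\ell$ arbitrarily large, and $n=2m+1=\mu\ell+O(1)$.
\end{lemma}

\begin{proof}
$(i)$ For $\delta=0$ one has $\varpi_L^2=(L-1)(L+1)(L+2)$. So $\varpi_8^2=630$ and
$\varpi_{13}^2=2520$. The number $9\cdot630$ lies between $\varpi_{17}^2=5472$ and
$\varpi_{18}^2=6460$, and $16\cdot630$ lies between $\varpi_{20}^2=8778$ and
$\varpi_{21}^2=10120$. For $j\ge5$ and $L\ge5j$ one has $\varpi_L^2>L^3+L^2\ge650j^2$.

$(ii)$ Uniformly for $\delta\in[0,1]$, $\varpi_L^{2/3}=L+\frac13(2-\delta)+O(1/L)$. Hence,
for $n=\mu\ell+O(1)$,
\[
\varpi_n^{2/3}-(2\varpi_\ell)^{2/3}=n-\mu\ell-\tfrac13(\mu-1)(2-\delta)+O(1/\ell).
\]
Since $\mu$ is irrational, every real number is a limit of differences $n-\mu\ell$ with
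$n$ odd and $\ell\to\infty$. Take the limit $\frac13(\mu-1)(2-\frac12(\delta_1+\delta_2))$.
For large $\ell$ the expression above has opposite signs at $\delta_1$ and $\delta_2$, so it
vanishes at some $\delta_*$ in between. With $m=(n-1)/2$ one has
$\varpi_\ell^2=(2+o(1))m^3$, while $\varpi_L^2\ge L^3\ge3j^2m^3$ for $j\geq3$, $L\ge jm$.
\end{proof}

From now on we fix a resonance, and we set
\[
\nu:=\varpi_\ell|_{\delta=\delta_*},\qquad\om_*:=\nu/m,\qquad Y_a:=Y_\ell^m,\qquad Y_b:=Y_n^{2m}.
\]
The labels $\bar a,\bar b$ refer to the conjugate harmonics.
Let $\mX\subset C^{2,1/2}(\S^2)$ and $\mY\subset C^{0,1/2}(\S^2)$ be the subspaces of the
real functions that are invariant under $R(2\pi/m)$ and under the half-turn
$(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$. Both maps have determinant one, so $\mG$ sends
$\mX\cap\mathcal B$ into $\mY$. For $u\in\mX$ the impulse is invariant under $R(2\pi/m)$,
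and hence $P=P_3e_3$.

The harmonics in $\mX$ are spanned by $Y_L^0$ with $L$ even and, for $k=jm$, $j\geq 1$, by
$\mathrm{Re}\,Y_L^k$ with $L-k$ even and $\mathrm{Im}\,Y_L^k$ with $L-k$ odd. Define
\[
v_a:=\zeta Y_a+\bar\zeta\bar Y_a,\qquad v_b:=iY_b-i\bar Y_b,
\]
where $\zeta=1$ if $\ell-m$ is even and $\zeta=i$ otherwise.

\begin{lemma}\label{lem.ker}
At $(\om_*,\delta_*)$, the kernel of $\mL:\mX\to\mY$ is spanned by $v_a,v_b$, and $\mL$ is an
isomorphism between the orthogonal complements of the kernel in $\mX$ and in $\mY$.
\end{lemma}

\begin{proof}
For order zero, $X_L-2\ne0$ because $L$ is even. For order $jm$, $j\geq1$, the eigenvalue
vanishes if and only if $\varpi_L=j\nu$. By \eqref{res} and monotonicity, this means
$(L,j)=(\ell,1)$ or $(n,2)$. The operator $\mL$ is symmetric and, by Lemma \ref{lem.var}, it
is a compact perturbation of the isomorphism $1-\Delta$. The Fredholm alternative concludes
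the proof.
\end{proof}

\section{Lyapunov--Schmidt decomposition and choice of $(\om,\delta)$}\label{sec.LS}

Write $u=v+w$, with $v=\alpha v_a+\beta v_b$ and $w\in\mX$ orthogonal to $v_a,v_b$.
By Lemmas \ref{lem.var} and \ref{lem.ker} and the analytic implicit function theorem, the
projection of $\mG=0$ onto the complement of the kernel has a unique small solution
$w=w(\alpha,\beta;\om,\delta,p)$, which is analytic near $(0,0;\om_*,\delta_*,0)$. Let
\[
F(\alpha,\beta;\om,\delta,p):=\mF(v+w;\om,\delta,p).
\]
Since $\mG=\nabla_u\mF$, one has $\pa_\alpha F=\la\mG v_a\ra$ and $\pa_\beta F=\la\mG v_b\ra$.
So $\mG(v+w)=0$ if and only if $(\alpha,\beta)$ is a critical point of $F$.
Until the proof of Corollary \ref{cor} we take $p=0$.

\begin{lemma}\label{lem.parity}
The functions $F$ and $\mM(v+w)$ are even in $\alpha$ and in $\beta$, while $\mC(v+w)$ is even
in $\alpha$ and odd in $\beta$. Moreover $w=O(\alpha^2+\beta^2)$. At $(\om_*,\delta_*)$, the
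quadratic part of $w$ is $-\mL^{-1}\nabla\mF_3(v)$, and the quartic part of $F$ is
\begin{equation}\label{F4}
\mF_4(v)-\tfrac12\big\la\nabla\mF_3(v)\,\mL^{-1}\nabla\mF_3(v)\big\ra
=:\tfrac14R_{aa}\alpha^4+R_{ab}\alpha^2\beta^2+\tfrac14R_{bb}\beta^4.
\end{equation}
The last term of \eqref{def.F} does not contribute to \eqref{F4}.
\end{lemma}

\begin{proof}
The rotation $R(\pi/m)$ and the map $y\mapsto-y$ preserve $\mX$. They send $(\alpha,\beta)$ to
$(-\alpha,\beta)$ and to $((-1)^\ell\alpha,-\beta)$ respectively. By uniqueness, $w$ is
equivariant under both, and the parities follow from \eqref{sym}.
For all $(\om,\delta)$ the functions $v_a,v_b$ are eigenfunctions of $\mL$, so $w$ has no
linear term. By the same two symmetries $\mF_3$ vanishes on the kernel, and hence
$\nabla\mF_3(v)$ is orthogonal to it. This gives the quadratic part of $w$ and \eqref{F4}.
Finally, $\mC_2$ only couples harmonics with opposite orders and consecutive degrees,
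by \eqref{C23} and \eqref{z.rule}. Thus $\mC_2(v)=0$.
\end{proof}

\begin{lemma}[Solution of the bifurcation equation]\label{lem.bif}
There are analytic functions $\om(s)$, $\delta(s)$ of $s=(s_1,s_2)$ near $0$, equal to
$\om_*,\delta_*$ at $s=0$, such that $\mG(v+w;\om(s),\delta(s),0)=0$ for all small
$(\alpha,\beta)$, where $s=(\alpha^2,\beta^2)$. They satisfy
\begin{equation}\label{delta}
\Big(\frac1{\ell+\delta_*}-\frac1{n+\delta_*}\Big)(\delta(s)-\delta_*)
=\frac{\frac12R_{aa}s_1+R_{ab}s_2}{X_\ell-2}-\frac{R_{ab}s_1+\frac12R_{bb}s_2}{X_n-2}+O(|s|^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.parity}, $F=G(\alpha^2,\beta^2;\om,\delta)$ with $G$ analytic, and it is
enough to solve $\pa_{s_1}G=\pa_{s_2}G=0$. Since $\la v_a^2\ra=\la v_b^2\ra=2$, at $s=0$
formula \eqref{lambda} gives
\[
\frac{\pa_{s_1}G}{X_\ell-2}=1-\frac{\om^2}{\om_*^2}\,\frac{\ell+\delta}{\ell+\delta_*},\qquad
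\frac{\pa_{s_2}G}{X_n-2}=1-\frac{\om^2}{\om_*^2}\,\frac{n+\delta}{n+\delta_*}.
\]
These functions vanish at $(\om_*,\delta_*)$, and their Jacobian in $(\om,\delta)$ is
invertible there because $\ell\ne n$. The implicit function theorem gives $\om(s),\delta(s)$.
Subtracting the two equations and using \eqref{F4}, we get \eqref{delta}.
\end{proof}

\section{The quartic coefficients of the bubble}\label{sec.quartic}

In this section the resonance is $(8,13,5,0)$, so that $\nu^2=630$ and
$\lambda(L,\nu_{12})=X_L-2-\nu_{12}^2/(L+1)$. For four harmonics among
$Y_a,\bar Y_a,Y_b,\bar Y_b$ whose orders have sum zero, define
\begin{align}
e_{12}(L)&:=(28-2q_1q_2-q_1\nu_2-q_2\nu_1)\,d_{12}(L)+4\nu_1\nu_2-\tfrac{28}3,\notag\\
W_L(12|34)&:=e_{12}+e_{34}-d_{12}d_{34}+\frac{\gamma_{12}\gamma_{34}}{L+1}
-\frac{T_{12}T_{34}}{\lambda(L,\nu_{12})},\label{W}\\
g_L(12|34)&:=\la\Pi_L(Y_1Y_2)\,Y_3Y_4\ra,\qquad S(12|34):=\sum_LW_L(12|34)\,g_L(12|34),\notag
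\end{align}
where all the terms of \eqref{W} are evaluated at $L$. The sum is restricted to
$|k_1+k_2|\le L\le\ell_1+\ell_2$ with $L\equiv\ell_1+\ell_2$ modulo $2$. By Lemma
\ref{lem.ker}, no denominator vanishes.

\begin{lemma}\label{lem.R}
One has
\begin{gather*}
R_{aa}=S(aa|\bar a\bar a)+2S(a\bar a|a\bar a),\qquad
R_{bb}=S(bb|\bar b\bar b)+2S(b\bar b|b\bar b),\\
R_{ab}=S(ab|\bar a\bar b)+S(\bar ab|a\bar b)+S(a\bar a|b\bar b).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the fourth differential of the left-hand side of \eqref{F4}. It vanishes
on four harmonics unless their orders have sum zero. Expanding
$\frac1{24}\mathcal R[v,v,v,v]$, we get $R_{aa}=\mathcal R[Y_a,Y_a,\bar Y_a,\bar Y_a]$,
$R_{ab}=\mathcal R[Y_a,\bar Y_a,Y_b,\bar Y_b]$ and $R_{bb}=\mathcal R[Y_b,Y_b,\bar Y_b,\bar Y_b]$.
It remains to see that $\mathcal R[Y_1,Y_2,Y_3,Y_4]=S(12|34)+S(13|24)+S(14|23)$.

By \eqref{prod}, the three quartic terms of \eqref{area} contribute to $W_L(12|34)$ the
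amounts $28(d_{12}+d_{34})$, $-d_{12}d_{34}$ and $-\frac{56}3$. The first average in
\eqref{E4}, multiplied by $-\om^2/2$, gives the remaining terms of $e_{12}+e_{34}$.
The second one gives $\gamma_{12}\gamma_{34}/(L+1)$, by \eqref{gamma}. The second term of
\eqref{F4} gives $-T_{12}T_{34}/\lambda$.
\end{proof}

For the six pairs that occur, writing $X=X_L$ and $d=d_{12}(L)$, the definitions and
\eqref{T0} give
\begin{equation}\label{pairs}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\text{pair}&\nu_{12}/\nu&d&e&\gamma/\nu&T\\\hline
aa&2&72-\frac X2&\frac{7532}3-\frac{1148}9d&\frac X9&2170-\frac{53}9X-140L\\
bb&4&182-\frac X2&\frac{30212}3-\frac{2504}7d&\frac X7&9180-\frac{59}7X-360L\\
ab&3&127-\frac X2&\frac{15092}3-222d&\frac{8X+110}{63}&5180-7X-\frac{30(8X+110)}{L+1}\\
\bar ab&1&127-\frac X2&278d-\frac{15148}3&\frac{X+880}{63}&120+3X-\frac{10(X+880)}{L+1}\\
a\bar a&0&72-\frac X2&\frac{1652}9d-\frac{7588}3&0&\frac{17}9X-210\\
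b\bar b&0&182-\frac X2&\frac{2896}7d-\frac{30268}3&0&\frac{31}7X-540
\end{array}
\end{equation}
Conjugating a pair changes the signs of $\nu_{12}$ and $\gamma$, and leaves $d,e,T$ unchanged.

\begin{lemma}\label{lem.numbers}
One has $31<10^{-3}R_{aa}<34$, $\ 56<10^{-3}R_{ab}<61$, $\ 209<10^{-3}R_{bb}<219$.
\end{lemma}

\begin{proof}
The weights $W_L$ are rational numbers, given by \eqref{W} and \eqref{pairs}. The numbers $g_L$
are also rational, and are integrals of the polynomials \eqref{explicit}. Precisely,
\[
g_L(12|\bar1\bar2)=\big|\la Y_1Y_2\bar Y_L^{k_1+k_2}\ra\big|^2,\qquad
g_L(a\bar a|b\bar b)=(2L+1)\la|Y_a|^2P_L\ra\la|Y_b|^2P_L\ra .
\]
The next two tables list all the terms, with $W_L$ divided by $10^3$. Each entry differs from
its exact value by less than one unit in the last printed place.
\[
\begin{array}{rrr|rrr|rrr|rrr}
\multicolumn{3}{c|}{(aa|\bar a\bar a)}&\multicolumn{3}{c|}{(bb|\bar b\bar b)}&
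\multicolumn{3}{c|}{(ab|\bar a\bar b)}&\multicolumn{3}{c}{(\bar ab|a\bar b)}\\
L&W_L&g_L&L&W_L&g_L&L&W_L&g_L&L&W_L&g_L\\\hline
10&-8.0&0.361&20&-29.4&0.376&15&-33.2&0.277&5&39.9&0.465\\
12&-3.4&0.231&22&-214.6&0.253&17&99.7&0.083&7&49.2&0.227\\
14&-36.9&0.277&24&-199.3&0.317&19&-96.1&0.116&9&0.4&0.133\\
16&-39.5&0.835&26&-236.0&0.996&21&-111.1&0.737&11&5.2&0.043\\
&&&&&&&&&13&-4.2&0.119\\
&&&&&&&&&15&-18.8&0.181\\
&&&&&&&&&17&-38.2&0.042\\
&&&&&&&&&19&-62.8&0.002\\
&&&&&&&&&21&-93.6&0.000
\end{array}
\]
\[
\begin{array}{r|rr|rr|rr}
&\multicolumn{2}{c|}{(a\bar a|a\bar a)}&\multicolumn{2}{c|}{(a\bar a|b\bar b)}&
\multicolumn{2}{c}{(b\bar b|b\bar b)}\\
L&W_L&g_L&W_L&g_L&W_L&g_L\\\hline
0&38.2&1.000&119.5&1.000&243.1&1.000\\
2&5.6&0.001&36.3&0.009&30.0&0.132\\
4&12.2&0.224&54.9&0.196&81.2&0.172\\
6&10.6&0.043&54.0&-0.066&84.0&0.103\\
8&6.8&0.109&48.9&0.076&78.6&0.053\\
10&0.9&0.068&40.9&-0.095&68.7&0.134\\
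12&-7.3&0.212&29.8&0.002&54.9&0.000\\
14&-18.4&0.047&15.4&0.078&36.9&0.128\\
16&-33.0&0.001&-3.1&0.014&14.1&0.156\\
18&&&&&-14.0&0.056\\
20&&&&&-48.3&0.008\\
22&&&&&-89.7&0.000\\
24&&&&&-139.2&0.000\\
26&&&&&-198.0&0.000
\end{array}
\]
Inserting the printed entries in Lemma \ref{lem.R} gives $32.6$, $58.5$ and $214.0$ for
$10^{-3}R_{aa}$, $10^{-3}R_{ab}$ and $10^{-3}R_{bb}$. For printed entries $W,g$, the error in
the product is at most $10^{-3}|W|+10^{-1}|g|+10^{-4}$. So the total errors are less than
$1$, $1.6$ and $4$ respectively.
\end{proof}

\begin{remark}
The following checks are not needed in the proof. The sum $\sum_Lg_L(12|34)$ equals
$\la Y_1Y_2Y_3Y_4\ra$, so it cannot depend on the pairing; its values are $1.705$, $1.212$
and $1.943$ for $R_{aa}$, $R_{ab}$ and $R_{bb}$. If $Y_a$ is replaced by $Y_1^1$ and $\om$ is
small, the formula for $R_{aa}$ gives $-\frac{24}5\om^2+O(\om^4)$, in agreement with the
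exact kinetic energy of a displaced sphere. In the planar limit it gives the speed
$c^2=k(1-\frac18k^2A^2+\dots)$ of Crapper's waves \cite{Crapper} of wave number $k$ and
amplitude $A$.
\end{remark}

\begin{lemma}\label{lem.curve}
For the resonance $(8,13,5,0)$ one has $\delta(s)=-c_1s_1+c_2s_2+O(|s|^2)$ with $c_1,c_2>0$.
Moreover $R_{aa}R_{bb}<4R_{ab}^2$.
\end{lemma}

\begin{proof}
Since $X_8-2=70$ and $X_{13}-2=180$, formula \eqref{delta} reads
\[
\tfrac5{104}\,\delta(s)=\tfrac1{2520}\big[(18R_{aa}-14R_{ab})s_1+(36R_{ab}-7R_{bb})s_2\big]+O(|s|^2).
\]
Use Lemma \ref{lem.numbers} and the inequalities $18\cdot34<14\cdot56$,
$36\cdot56>7\cdot219$, $34\cdot219<4\cdot56^2$.
\end{proof}

\section{The drift velocity}\label{sec.drift}

We return to a general resonance. Consider the three harmonics $Y_a,Y_a,\bar Y_b$, whose
frequencies $\nu_j$ at $\om=\om_*$ are $\nu,\nu,-2\nu$. For each of them, labeled $j$, let
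$\gamma,T$ be the functions $\gamma_{12},T_{12}$ of the other two, and define
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_j^+&:=\gamma(\ell_j+1)+\nu_j\Big[\ell_j+2+\frac{2\ell_j}{\ell_j+1}
+\frac{2\ell_j+1}{\ell_j+1}\,\frac{T(\ell_j+1)}{\lambda(\ell_j+1,\nu_j)}\Big],\\
\kappa_j^-&:=-\frac{\ell_j-1}{\ell_j}\,\gamma(\ell_j-1)-\nu_j\Big[\ell_j+1
+\frac{2\ell_j-1}{\ell_j}\,\frac{T(\ell_j-1)}{\lambda(\ell_j-1,\nu_j)}\Big].
\end{aligned}
\end{equation}
With the integrals of Lemma \ref{lem.I}, let
\[
K:=2(\kappa_a^+I_a^++\kappa_a^-I_a^-)+\kappa_{\bar b}^+I_b^++\kappa_{\bar b}^-I_b^- .
\]

\begin{lemma}\label{lem.U}
The solutions of Lemma \ref{lem.bif} have speed
\begin{equation}\label{U.exp}
U=9\,\frac{1-\delta_*}{1+\delta_*}\,\zeta^2K\,\alpha^2\beta+O\big((|\alpha|+|\beta|)^5\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.parity}, $\mC(v+w)$ only contains terms of odd degree in $(\alpha,\beta)$.
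At $(\om_*,\delta_*)$ it starts with the cubic form
\begin{equation}\label{c3}
c(v):=\mC_3(v)-\big\la\nabla\mF_3(v)\,\mL^{-1}\nabla\mC_2(v)\big\ra .
\end{equation}
If $u=Y_j$, then $\xi=\frac32(Y_j^+-\frac{\ell_j-1}{\ell_j}Y_j^-)$ by \eqref{z.rule}.
Denote the linear map $u\mapsto\xi$ by $\Xi$. Its transpose is
$\Xi^TY_j=\frac32(Y_j^--\frac{\ell_j}{\ell_j+1}Y_j^+)$, and
$\nabla\mC_2(u)=(\Xi^T-\Xi)u_\theta$. Therefore
\[
\om_*\nabla\mC_2(Y_j)=\frac{3i}2\,\nu_j\Big(-\frac{2\ell_j+1}{\ell_j+1}Y_j^+
+\frac{2\ell_j-1}{\ell_j}Y_j^-\Big).
\]
We evaluate $\om_*c'''$ on $Y_a,Y_a,\bar Y_b$, and we use \eqref{z.rule} and \eqref{gamma}.
The result is a linear combination of the averages of $Y_j^\pm$ times the other two
harmonics, which are the numbers $I_a^\pm,I_b^\pm$. After dividing by $3i/2$, the three terms
of $\mC_3$ in \eqref{C23} contribute the coefficients
\[
\begin{array}{llll}
\gamma(\ell_j+1),&\quad2\ell_jq_j,&\quad(\ell_j+2)\nu_j&\quad\text{for }Y_j^+,\\[2pt]
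-\frac{\ell_j-1}{\ell_j}\gamma(\ell_j-1),&\quad-2\nu_j,&\quad-(\ell_j-1)\nu_j&\quad\text{for }Y_j^-.
\end{array}
\]
In the last column we have used that the three frequencies have sum zero. The second term of
\eqref{c3} contributes the terms of \eqref{kappa} that contain $T/\lambda$. Hence
$\om_*c'''[Y_a,Y_a,\bar Y_b]=\frac{3i}2K$.

This triple and its conjugate are the only ones in the kernel whose orders have sum zero. So
\[
\om_*c(v)=2\,\mathrm{Re}\Big[\frac12\cdot\frac{3i}2K\,(\alpha\zeta)^2(-i\beta)\Big]
=\frac32\zeta^2K\alpha^2\beta .
\]
The differences $\om(s)-\om_*$, $\delta(s)-\delta_*$ and $\mM(v+w)-\frac16(1+\delta_*)$ are
$O(\alpha^2+\beta^2)$. Thus \eqref{U.exp} follows from \eqref{U.formula} with $p=0$.
\end{proof}

\begin{lemma}\label{lem.K}
$(i)$ For the resonance $(8,13,5,0)$ one has $K<0$.

$(ii)$ If $\frac12\notin[\delta_1,\delta_2]$, then $K\ne0$ for the resonances of Lemma
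\ref{lem.res}$(ii)$ with $\ell$ large enough.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{pairs}, the ratio $T/\lambda$ equals $-\frac{116}5$ and $\frac{392}{11}$ for
the pair $a\bar b$ at $L=9$ and $L=7$. It equals $-\frac{77}3$ and $\frac{8359}{777}$ for the
pair $aa$ at $L=14$ and $L=12$. Hence
\[
\kappa_a^+=-\tfrac{14944}{315}\nu,\qquad\kappa_a^-=-\tfrac{691}{11}\nu,\qquad
\kappa_{\bar b}^+=\tfrac{1861}{21}\nu,\qquad\kappa_{\bar b}^-=\tfrac{41474}{777}\nu .
\]
Lemma \ref{lem.I} gives
\[
I_a^+=\tfrac{405}{901}I,\qquad I_a^-=\tfrac{496}{901}I,\qquad
I_b^+=\tfrac{260}{477}I,\qquad I_b^-=\tfrac{217}{477}I,\qquad I>0 .
\]
Therefore $K=(-39.2\ldots)\,\nu I<0$.

$(ii)$ Let $\ell\to\infty$. Then $\nu^2=\ell^3(1+o(1))$. By \eqref{lambda},
$\lambda(\ell_j\pm1,\nu_j)=\pm3\ell_j(1+o(1))$. The four values of $T$ in \eqref{kappa}
correspond to degrees $(\ell,\ell,\mu\ell)+O(1)$ and frequencies $(\nu,\nu,-2\nu)$.
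So, by \eqref{T}, each of them is
\[
T=\ell^3(T_*+o(1)),\qquad T_*:=(1-2\delta_*)\big(4-2\mu-\tfrac12\mu^2\big).
\]
Since $4-2\mu-\frac12\mu^2=-0.43\ldots$, the number $T_*$ is bounded away from zero.
The terms of \eqref{kappa} that do not contain $T$ are $O(\nu\ell)$. Thus
\[
\kappa_j^\pm=\frac{2\nu_j}{3\ell_j}\,\ell^3T_*+o(\nu\ell^2).
\]
By \eqref{I.2}, $I_b^+/I_b^-\to1$, because $\mu<2$. Then \eqref{I.1} shows that all the four
ratios $I_a^\pm/I$, $I_b^\pm/I$ tend to $\frac12$. We conclude that
\[
K=\nu\ell^2I\,\big[\tfrac43(1-\mu^{-1})T_*+o(1)\big]\ne0.\qedhere
\]
\end{proof}

We can now prove the results stated in the introduction. In all cases the interface is smooth
by Lemma \ref{lem.var}, and it is strictly convex because $u$ is small in $C^2$.
The impulse is $4\pi p\,e_3$, because $u\in\mX$.

\begin{proof}[Proof of Theorem \ref{thm.bubble}]
Take the resonance $(8,13,5,0)$, for which $v_a=-2\,\mathrm{Im}\,Y_8^5$ and
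$v_b=-2\,\mathrm{Im}\,Y_{13}^{10}$. By Lemma \ref{lem.curve} and the implicit function theorem,
for small $s_1$ and $d$ the equation $\delta(s)=d$ has the analytic solution
\begin{equation}\label{s2}
s_2=\frac{c_1s_1+d}{c_2}+O(s_1^2+d^2).
\end{equation}
Let $d=0$, $\alpha=-\e/2$, $s_1=\alpha^2$ and $\beta=\alpha\sqrt{s_2/s_1}$. Then $\beta$ is an
odd analytic function of $\e$, and $\beta=c_0\alpha+O(\e^3)$ with $c_0=\sqrt{c_1/c_2}$.
Lemma \ref{lem.bif} gives an analytic curve of screw solutions with $\delta=0$, $P=0$ and
$r_\e=(1+3u)^{1/3}$. By Lemmas \ref{lem.U} and \ref{lem.K}$(i)$,
$U_\e=\kappa_0\e^3+O(\e^5)$ with $\kappa_0=\frac98c_0K\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.drop}]
In \eqref{s2}, let $0\le d\le s_1$. Then $s_2/s_1$ lies between two positive constants.
So, if $s_1>0$ is small enough, \eqref{U.exp} shows that $U\ne0$ for
$(\alpha,\beta)=(\sqrt{s_1},\sqrt{s_2})$ and all such $d$. This proves the first statement.

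Any nonempty open subset $J$ of $(0,1)$ contains a nontrivial interval $[\delta_1,\delta_2]$
that avoids $\frac12$. By Lemmas \ref{lem.res}$(ii)$ and \ref{lem.K}$(ii)$, there is a
resonance with $\delta_*\in J$ and $K\ne0$. For $\alpha=\beta>0$ small, Lemmas \ref{lem.bif}
and \ref{lem.U} give a screw solution with $\delta\in J$, $P=0$ and $U\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a solution of Theorem \ref{thm.bubble} with $\e\neq0$ small. There $\pa_sG=0$, so the
Hessian determinant of $F$ in $(\alpha,\beta)$ is
\[
16\alpha^2\beta^2\det\pa_s^2G=16\alpha^2\beta^2\big(\tfrac14R_{aa}R_{bb}-R_{ab}^2+O(\e^2)\big),
\]
which is nonzero by Lemma \ref{lem.curve}. Keeping $\om=\om_\e$ and $\delta=0$ fixed, the
critical point of $F$ therefore persists, and depends continuously on $p$, for all small $p$
of either sign. By \eqref{U.formula}, its speed remains close to $U_\e\ne0$.
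It suffices to choose $p$ with $pU_\e<0$.
\end{proof}

\end{document}
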